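\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\bfa}{\boldsymbol\alpha}
\newcommand{\bfb}{\boldsymbol\beta}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\s}{\mathfrak s}
\newcommand{\fra}{\mathfrak a}
\newcommand{\cH}{\mathcal H}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\CFR}{\mathit{CFR}}
\newcommand{\HFR}{\mathit{HFR}}
\newcommand{\hCFR}{\widehat{\mathit{CFR}}}
\newcommand{\hHFR}{\widehat{\mathit{HFR}}}
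\newcommand{\gr}{\operatorname{gr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\spinc}{\mathrm{spin}^c}

\title{Real knot Floer homology and the equivariant slice genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the real $\tau$-invariant of a strongly invertible knot is a lower bound for the genus of every invariant surface that the knot bounds, in any integer homology $4$-ball with any smooth involution. This removes both the correction term and the linearity assumption from the bound of Xiao. We also prove that the invariant is independent of the auxiliary data and additive under equivariant connected sums. It therefore defines a homomorphism from the equivariant concordance group onto $\Z$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The $\tau$-invariant of Ozsv\'ath and Szab\'o \cite{OS4ball}, found independently by Rasmussen \cite{Ras}, is a concordance homomorphism that bounds the slice genus from below. Sarkar \cite{Sar} later proved the bound with grid diagrams. For $3$-manifolds with an involution, Guth and Manolescu \cite{GM} introduced real Heegaard Floer homology, and Hendricks \cite{Hen} related it to the ordinary theory by localization. Sutured and bordered versions were developed in \cite{BGX,LO}, and naturality was proved in \cite{GMnat}. Xiao \cite{X1,X2} constructed real link Floer homology. From it she extracted an integer $\tau^R(K,\fra)$ for a strongly invertible knot $K\subset (S^3,\tau)$ with auxiliary data $\fra$.

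The equivariant concordance group $\widetilde{\mathcal C}$ of directed strongly invertible knots goes back to Sakuma \cite{Sak}. The equivariant slice genus $\widetilde g_4(K)$ is the least genus of an invariant surface bounded by $K$ in $B^4$, over all smooth extensions of $\tau$ to $B^4$ \cite{BI}. Lower bounds have come from Donaldson's theorem \cite{BI}, knot Floer homology \cite{DMS}, and the Blanchfield form and signatures \cite{MP,DP}. Framba \cite{Fra} recently bounded the genus of simple equivariant cobordisms using an equivariant grid homology.

The main four-dimensional result of \cite{X1} is its Theorem~1.5. For an invariant surface $S$ in $B^4$ with the \emph{linear} involution, it states that
\begin{equation}\label{eq:old}
|\tau^R(K,\fra)|\le g(S)+(m-1)/2,
\end{equation}
where $m$ is the least number of fixed critical points of the radius function on a surface equivariantly isotopic to $S$. The correction term is at least the number of fixed circles on $S$. Xiao removes it when there are none, and Di Prisa observed that in general one can replace the right side by $2g(S)$ \cite[Remark~1.7]{X1}. Section~6 of \cite{X1} leaves three questions open: whether the correction is needed, whether other involutions can be allowed, and whether $\tau^R$ is additive. We answer all three in the smooth category.

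\begin{theorem}\label{thm:genus}
Let $K\subset(S^3,\tau)$ be a strongly invertible knot. Let $W$ be a smooth integer homology $4$-ball bounded by $S^3$, with a smooth involution extending $\tau$. If $S\subset W$ is a connected, oriented, smoothly embedded invariant surface with boundary $K$, then for any auxiliary data $\fra$,
\[|\tau^R(K,\fra)|\le g(S).\]
In particular, $|\tau^R(K,\fra)|\le\widetilde g_4(K)$.
\end{theorem}

The bound is attained in every genus (Example~\ref{ex:eight}). The real knot Floer groups depend on $\fra$ and have no K\"unneth formula of the usual kind \cite[Sections~6.5 and~8.1]{X1}. Our second result says that neither phenomenon is seen by $\tau^R$.

\begin{theorem}\label{thm:add}
The integer $\tau^R(K)=\tau^R(K,\fra)$ does not depend on $\fra$. For every equivariant connected sum of strongly invertible knots,
\[\tau^R(K_1\#K_2)=\tau^R(K_1)+\tau^R(K_2).\]
\end{theorem}

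\begin{cor}\label{cor:hom}
The invariant $\tau^R$ is a surjective homomorphism $\widetilde{\mathcal C}\to\Z$. Moreover, let $S$ be a connected oriented invariant cobordism from $K_0$ to $K_1$, in an integer homology cobordism from $(S^3,\tau)$ to itself with any smooth involution. If a fixed arc of $S$ joins $K_0$ to $K_1$, then $|\tau^R(K_1)-\tau^R(K_0)|\le g(S)$.
\end{cor}

The proof of \eqref{eq:old} follows the critical points of $S$ one at a time, and it loses something at each fixed circle. We instead absorb $S$, together with the whole fixed disk of $W$, into the $0$- and $1$-handles of $W$. The knot then appears in a connected sum of copies of $S^1\times S^2$, where it bounds a Seifert surface of genus $g(S)$. That surface need not be invariant, so the fixed circles play no role. All other handles of $W$ come in free pairs. Most of our work goes into showing that the real triangle map of the $2$-handles is nonzero.

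\begin{rem}
Several ideas are adapted from the ordinary theory. Filtered $2$-handle maps are used in \cite{OS4ball}; see \cite{HR} for general $4$-manifolds. Our nonvanishing argument is modeled on \cite[Section~9]{OSabs}, and exact triangles with twisted coefficients are used in a similar way in \cite{AP}. Lipshitz and Ozsv\'ath \cite{LO} proved a surgery triangle for $\hHFR$; we need a minus version. The exchange of base points in Section~\ref{sec:sum} is a real form of the saddle move in \cite{Sar}. The different markings of the fixed points were introduced in \cite{X2}, where one also finds an equality between the two $\tau$-invariants of the $OO$-theory and inequalities involving $\tau^R$. Finally, Baraglia's adjunction inequality \cite{Bar} is a gauge-theoretic relative of Theorem~\ref{thm:genus} for closed surfaces.
\end{rem}

\subsection{Organization}
Section~\ref{sec:def} recalls $\tau^R$, and Section~\ref{sec:sum} proves Theorem~\ref{thm:add}. In Section~\ref{sec:surgery}, we set up the maps and exact triangles for paired surgeries. Theorem~\ref{thm:genus} is proved in Section~\ref{sec:genus}, and applications are given in Section~\ref{sec:ex}.

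\section{Real knot Floer chain complex and the real $\tau$-invariant}\label{sec:def}

\begin{convention}
We write $\F=\F_2$. Every real $3$-manifold $(Y,\tau)$ is closed and connected, and its fixed set is a single circle $C$. We use the following notation from \cite{GM}.
\begin{itemize}
\item A real Heegaard diagram consists of a surface $\Sigma\supset C$, the involution $R=\tau|_\Sigma$, and curves $\bfa$ and $\bfb=R\bfa$. Put $M=\Sym^{|\bfa|}(\Sigma)$. The real generators are the points of $\T_{\bfa}\cap M^R$.
\item A real class $\phi$ is a class of strips with boundary on $\T_{\bfa}$ and $M^R$. Reflecting it across $M^R$ gives an ordinary class $\widetilde\phi$. The domain of $\phi$ and its multiplicities $n_p(\phi)$ are those of $\widetilde\phi$.
\item The real index $\mu_R$ of a class from $\x$ to $\y$ satisfies \cite[Section~2.3]{GM}
\begin{equation}\label{eq:index}
\mu(\widetilde\phi)=2\mu_R(\phi)+\tfrac12(\sigma(\x)-\sigma(\y)).
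\end{equation}
Here $\sigma(\x)$ is the signature of the symmetric form on $T_\x M^R$ whose graph is $T_\x\T_{\bfa}$.
\item We split real complexes along ordinary $\spinc$ structures. A generator is \emph{torsion} if its $\spinc$ structure is.
\end{itemize}
\end{convention}

Let $K\subset Y$ be a null-homologous strongly invertible knot with its fixed points marked $O$ and $X$, and take an admissible real diagram for it with these two base points. The complex $\hCFR$ counts real strips of index one with $n_X=0$. Its homology is $\hHFR(Y)$. On torsion generators, let $\gr_O$ and $\gr_X$ be the ordinary absolute gradings for the two base points, and put
\[\ell=\tfrac12(\gr_X-\gr_O).\]
This is minus the ordinary Alexander grading \cite{Zem}. Every class from $\x$ to $\y$ satisfies
\begin{equation}\label{eq:ell}
\ell(\x)-\ell(\y)=n_O-n_X,
\end{equation}
so $\ell$ filters the torsion summand of $\hCFR$. The \emph{level} of a nonzero homology class is the least $k$ such that the class is represented by a sum of generators with $\ell\le k$.

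\begin{defn}
For $K\subset S^3$, let $\tau^R(K,X)$ be the level of the generator of $\hHFR(S^3)=\F$.
\end{defn}

This is the invariant of \cite[Definition~6.1]{X1}. Indeed, the complex $\mathit{CFKR}^-$ used there is the Rees module of our filtered complex, and $2A^R=-\ell$. The auxiliary data enter only through the choice of the fixed point marked $X$ \cite[Section~4.1]{X1}.

We also use diagrams for links in $S^3$ with two fixed $X$-base points and an invariant set of two $O$-base points. In that case $n_O$ and $n_X$ denote total multiplicities, $\hCFR$ again counts strips with $n_X=0$, and $\ell$ is determined up to a constant by \eqref{eq:ell}. We fix the constant as usual: the ordinary Floer homology with all base points blocked should be symmetric under $\ell\mapsto-\ell$.

\begin{theorem}[{\cite{X1,X2} and \cite[Theorem~2]{GMnat}}]\label{thm:inv}
In both situations, the filtered chain homotopy type of $(\hCFR,\ell)$ depends only on the based equivariant link.
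\end{theorem}

The references prove this for the full curved complex, and we have set its $X$-variables to zero. Our normalization of $\ell$ is respected, because the classes counted by the maps for real Heegaard moves double to ordinary classes, along which the ordinary Alexander grading changes only by the base point multiplicities.

Reversing the orientation of $\Sigma$ dualizes $\hCFR$ and negates $\ell$. Hence the mirror $m(K)$ satisfies
\begin{equation}\label{eq:mirror}
\tau^R(m(K),X)=-\tau^R(K,X).
\end{equation}

\begin{lem}\label{lem:seifert}
If $K\subset Y$ bounds a Seifert surface of genus $g$, not necessarily invariant, then every nonzero class in the torsion summand of $\hHFR(Y)$ has level at most $g$.
\end{lem}
\begin{proof}
The ordinary knot Floer homology vanishes in Alexander gradings of absolute value greater than $g$ \cite[Theorem~5.1]{OSknot}. Hendricks \cite[Theorem~1.1]{Hen} constructs a spectral sequence from ordinary to real Lagrangian Floer homology, both tensored with $\F[\theta^{\pm1}]$, in the exact setting. Apply it in $\Sym^{|\bfa|}(\Sigma\setminus\{O,X\})$. As in the applications in that paper, it splits along components of the path space, and hence along $\spinc$ structures and Alexander gradings. So the associated graded complex of $(\hCFR,\ell)$ is acyclic for $\ell>g$. The subcomplex $\{\ell\le g\}$ therefore carries all the homology.
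\end{proof}

\section{Real $\tau$-invariant and equivariant connected sums}\label{sec:sum}

For a strongly invertible knot $K\subset S^3$, mark \emph{both} fixed points by $X$, and put one $O$ on each of the two arcs between them. By Theorem~\ref{thm:inv}, the set $\mathcal L(K)$ of levels of nonzero homology classes of the resulting complex is an invariant. It involves no choice of fixed point. It also does not depend on the orientation of $K$, since $\tau$ reverses that orientation and preserves the markings.

An equivariant connected sum is obtained from a split union $K_1\sqcup K_2$ by attaching an invariant band whose core is an arc of $C$. Let this arc join $O_1\in K_1$ to $O_2\in K_2$, and let $X_i$ be the other fixed point of $K_i$.

\begin{prop}\label{prop:sum}
Put $t=\tau^R(K_1,X_1)+\tau^R(K_2,X_2)$. Then $\mathcal L(K_1\#K_2)=\{t-\frac12,\,t+\frac12\}$.
\end{prop}
\begin{proof}
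Take a doubly pointed real diagram on $\Sigma_i$ for $K_i$, with filtration $\ell_i$. Form $\Sigma_1\#\Sigma_2$ at fixed points $q_i\ne O_i,X_i$. We choose these points and the gluing to match the given split union, so that one fixed arc of the neck leads from $O_1$ to $O_2$ and the other from $X_1$ to $X_2$.

Write the neck as $S^1\times[-1,1]$ with $R(\vartheta,s)=(-\vartheta,s)$. Add the curves $\alpha_0=\{s=\frac12\sin\vartheta\}$ and $\beta_0=R\alpha_0$. They meet in two fixed points $a,b$, where $a$ lies on the arc from $O_1$ to $O_2$. They cut out two bigons $B$ and $B'=RB$, and two regions $E_1,E_2$ that extend into $\Sigma_1,\Sigma_2$. The real generators are the triples $(\x_1,\x_2,e)$ with $\x_i$ real and $e\in\{a,b\}$. There is a sign $\epsilon$ such that every domain from $\x$ to $\y$ satisfies
\begin{equation}\label{eq:corner}
n_{E_1}+n_{E_2}-n_B-n_{B'}=\epsilon\,(\mathbf 1_{a\in\x}-\mathbf 1_{a\in\y}).
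\end{equation}

Sliding $q_i$ along its arc of $C\setminus\{O_i,X_i\}$ does not change the based link. Let $\cH^X$ be the diagram with $q_i$ next to $X_i$, so that $X_i\in E_i$. Let $\cH^O$ be the diagram with $q_i$ next to $O_i$, so that $O_i\in E_i$. Both represent $K_1\sqcup K_2$. In both, the ordinary complex with all base points blocked is the tensor product of the two knot complexes with $\F^2$. Hence $\ell=\ell_1+\ell_2$ in both diagrams.

In $\cH^X$, a real domain with $n_X=0$ has $n_{E_1}=n_{E_2}=0$ and $n_B=n_{B'}$. By \eqref{eq:corner}, it vanishes on the whole neck. Thus $\hCFR(\cH^X)$ is the tensor product of the two filtered complexes with $\F^2$. Its homology has dimension two, and every nonzero class has level $t$. By Theorem~\ref{thm:inv}, the same is true of $\hCFR(\cH^O)$.

Now obtain $\cH^\#$ from $\cH^O$ by moving the two $O$-base points into $B$ and $B'$. This exchanges the two pairs of opposite quadrants at $a$, which is band surgery along the arc from $O_1$ to $O_2$. So $\cH^\#$ represents $K_1\#K_2$, with both fixed points marked $X$. (The twisting of the band is immaterial, since a half twist is undone by applying $\tau$ to one summand.) The complex $\hCFR$ has not changed, only its filtration. By \eqref{eq:corner}, the new filtration is
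\[\ell^\#(\x_1,\x_2,e)=\ell_1(\x_1)+\ell_2(\x_2)\pm\tfrac12+c,\]
with opposite signs for $e=a$ and $e=b$, and with $c$ a constant. The points $a,b$ have opposite intersection signs. So the ordinary graded Euler characteristic is $\pm z^c(z^{1/2}-z^{-1/2})\Delta_{K_1}(z)\Delta_{K_2}(z)$, and symmetry gives $c=0$. It follows that every nonzero class has $\ell^\#$-level $t-\frac12$ or $t+\frac12$.

To see that both values occur, note that a real domain with $n_X=0$ changes $\ell^\#$ by $n_B+n_{B'}=2n_B$. So the complex is the direct sum of two subcomplexes, according to the parity of $\ell^\#+\frac12$. Each contains exactly one generator for each pair $(\x_1,\x_2)$. The number of pairs is odd, because $\hHFR(S^3)=\F$. Both summands therefore have nonzero homology, and their levels have different parities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
Write $K$ as the sum of $K$ and the unknot, attached at either fixed point. Proposition~\ref{prop:sum} gives $\mathcal L(K)=\{\tau^R(K,X)\pm\frac12\}$ for both choices of $X$. So $\tau^R(K,X)$ is the midpoint of $\mathcal L(K)$ and is independent of $X$. Applying the proposition to $K_1\#K_2$ now gives additivity.
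\end{proof}

\section{Paired surgeries and exact triangles}\label{sec:surgery}

\subsection{Real polygon maps}
Fix $(\Sigma,R)$ of genus $d$ and a base point $X\in C$. We stabilize so that $d\ge3$. A \emph{cut system} $\bfa$ consists of $d$ disjoint curves with connected complement. It determines a real $3$-manifold $Y$. The real periodic domains with $n_X=0$ form a lattice whose rank is
\[b(Y)=\dim H_2(Y;\Q)^{-\tau_*}\]
\cite[Section~3]{GM}. The domain $[\Sigma]$ has real index $1$.

Choose an area form $\omega$ with $R^*\omega=-\omega$ and a primitive $\lambda$ on $\Sigma\setminus X$ with $R^*\lambda=-\lambda$. Call a curve \emph{exact} if $\lambda$ integrates to zero over it. Any homologically independent family of curves can be made exact by one symplectic isotopy supported away from the base points, since such isotopies realize every flux. For a collection of exact cut systems and their reflections, every periodic domain with $n_X=0$ has area zero. Such a collection is thus weakly admissible.

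A \emph{real polygon} has consecutive sides on $\T_{\bfa^k},\dots,\T_{\bfa^0},M^R$. As for strips, its domain is that of its double. Let $\partial_\alpha\phi$ be the $1$-chain in $\Sigma$ traced by its sides on the tori. For a generic $1$-cycle $\eta$ in $\Sigma$, give $\phi$ the weight
\begin{equation}\label{eq:weight}
u^{n_X(\phi)}\,T^{\partial_\alpha\phi\cdot\eta}.
\end{equation}
For weakly admissible $\bfa$, the weighted count of strips defines a complex $\CFR^-_\eta(\bfa)$ over $\F[T^{\pm1}][[u]]$. Setting $T=1$ gives the completion $\CFR^-(\bfa)$ of the complex of \cite{GM}, and then setting $u=0$ gives $\hCFR(\bfa)$. We write $\CF^-$ for the ordinary complexes, completed over $\F[[U]]$.

The proofs of $\partial^2=0$ and of isotopy invariance in \cite[Sections~4--5]{GM} apply with these coefficients. The weights depend only on the domain and are multiplicative under splicing, and weak admissibility leaves finitely many positive domains for each value of $n_X$. Thus the homology, with its $\spinc$ splitting, is unchanged by isotopies in $\Sigma\setminus X$ between weakly admissible systems. For any $\spinc$ structure we may wind the curves to achieve strong admissibility as well. It follows that
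\[r(Y)=\dim_{\F((u))}H_*\big(\CFR^-(\bfa)\otimes\F((u))\big)\]
is the rank of the $\F[u]$-module $\HFR^-(Y)$ of \cite{GM}. In particular, it is an invariant of $(Y,\tau)$.

\begin{prop}\label{prop:module}
For exact cut systems in general position, the weighted counts of rigid real polygons define maps
\[m_{k+1}\colon \CF^-(\bfa^k,\bfa^{k-1})\otimes\dots\otimes\CF^-(\bfa^1,\bfa^0)\otimes\CFR^-_\eta(\bfa^0)\to\CFR^-_\eta(\bfa^k).\]
They satisfy the relations of an $A_\infty$-module over the ordinary polygon maps, with $U$ acting as $u^2$.
\end{prop}
\begin{proof}
Use generic domain-dependent almost complex structures. Along the side on $M^R$, let them equal the $R$-anti-invariant structure used on the center line of real strips. The sums converge by admissibility. For $k\ge1$, we examine the ends of the one-dimensional moduli spaces.

The broken polygons give the terms of the $A_\infty$-relation. A component with no side on $M^R$ occurs twice in the double, and its boundary is null-homologous. It therefore has weight $u^{2n}T^0$, where $n$ is its own multiplicity at $X$.

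A sphere bubble, or a disk bubble on one of the tori, uses up index at least two. A nonconstant disk on $M^R$ doubles to a sphere, and its Maslov index equals the multiplicity of that sphere at $X$, which is positive. The remaining polygon is regular, because its corners keep it from being constant. So no bubbling occurs in dimension zero. In dimension one, the only possibility is a rigid polygon with one disk of Maslov index one attached along $M^R$.

Such a disk $v$ has minimal index, so it is simple, and generically regular. Replace it by $z\mapsto R(v(\bar z))$, attached at the same point. This new disk is not a reparametrization of $v$, since otherwise the doubled sphere would be a double cover and would have even Chern number. The two configurations have the same doubled domain, and hence the same weight. So these ends cancel in pairs, as they do for strips.
\end{proof}

Expand the differential of $\CFR^-_\eta$ as $\partial+(T-1)A_\eta+\cdots$. The equation $\partial^2=0$ for the twisted differential shows that $A_\eta$ is a chain map on $\CFR^-(\bfa)$ and that $A_\eta^2\simeq0$. Since $A_\eta$ is linear in $\eta$, these operators commute up to homotopy. They give the homology action of \cite[Theorem~1.1]{GM}. We record two further properties.
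\begin{itemize}
\item[(A1)] For a cycle $\theta$, the map $m_2(\theta,\cdot)$ commutes with $A_\eta$ up to homotopy. This is the first-order term of the statement that it is a chain map on the twisted complexes.
\item[(A2)] If $b(Y)=0$, then $\partial_\alpha\phi\cdot\eta$ depends only on the endpoints of $\phi$. Rescaling the generators by powers of $T$ then removes the twisting, and $A_\eta\simeq0$.
\end{itemize}

\subsection{The exact triangle}\label{sub:triangle}
Let $L=L_1\cup\dots\cup L_k\subset Y$ be a framed link disjoint from $\tau L$. \emph{Paired surgery} on $L$ means surgery on $L\cup\tau L$. Let $K$ be a strongly invertible knot disjoint from $L$.

Regard $Y\setminus\nu(K\cup L\cup\tau L)$ as a real sutured manifold with two meridional sutures on $K$, with the tori around $L$ in $R_-$, and with those around $\tau L$ in $R_+$. It has a real Heegaard splitting by \cite[Section~2.2]{BGX}, where the unbalanced case is included. Cap off the Heegaard surface with disks containing $O$ and $X$. The compression body on the $\alpha$-side is a boundary connected sum in which each torus of $R_-$ contributes a summand $T^2\times I$. We obtain disjoint once-punctured tori $T_1,\dots,T_k\subset\Sigma$ and further curves $\alpha_{k+1},\dots,\alpha_d$ with the following properties.
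\begin{itemize}
\item For any slopes $s_i\subset T_i$, the cut system $(s_1,\dots,s_k,\alpha_{k+1},\dots,\alpha_d)$ represents the corresponding paired surgery, together with the knot $K$.
\item The points $O$ and $X$ lie in the same component of the complement of all $T_i$ and $\alpha_j$.
\end{itemize}

We make the meridians, the framing curves and the $\alpha_j$ exact by a single isotopy. When a third slope is needed in $T_i$, we place it so that the two triangles it forms with the other two have equal area. It is then exact too. Repeated curves are replaced by small Hamiltonian translates in standard position.

If $\bfa'$ is obtained from $\bfa$ by changing one slope to a slope that meets it once, let $\theta\in\CF^-(\bfa',\bfa)$ be the top generator. We call $f=m_2(\theta,\cdot)$ the \emph{paired $2$-handle map}. We use it only in the chosen diagram and make no claim of functoriality.

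\begin{prop}\label{prop:triangle}
Let $\bfa^0,\bfa^1,\bfa^2$ differ by three slopes in $T_i$ that pairwise meet once, cyclically ordered as in the ordinary surgery triangle. Then the cone of $f\colon\CFR^-(\bfa^0)\to\CFR^-(\bfa^1)$ is quasi-isomorphic to $\CFR^-(\bfa^2)$. The same holds for the twisted complexes over $\F(T)[[u]]$.
\end{prop}
\begin{proof}
The product of the top generators $\theta_{21}$ and $\theta_{10}$ vanishes in $\CF^-(\bfa^2,\bfa^0)$, because the triangles cancel in pairs with equal multiplicity at $X$; see \cite[Section~9.1]{OSprop} and \cite[Section~2]{MO}. By Proposition~\ref{prop:module}, the maps $m_2(\theta_{21},\cdot)$ and $m_3(\theta_{21},\theta_{10},\cdot)$ define a chain map from the cone of $f$ to $\CFR^-(\bfa^2)$.

Modulo $u$, this is a quasi-isomorphism by the argument of \cite[Section~4]{OSbr}. That argument uses three facts: the $A_\infty$-relations; the counts of triangles and quadrilaterals among the three varying systems and their translates; and the fact that the top generator for a Hamiltonian translate induces a quasi-isomorphism. The polygon counts do not involve the remaining Lagrangian. The other two facts hold with $M^R$ as that Lagrangian, with or without the twisting. Finally, a finitely generated free complex over a power series ring is acyclic if its reduction modulo $u$ is. Apply this to the cone of our map.
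\end{proof}

\subsection{The rank of the minus theory}

\begin{lem}\label{lem:vanish}
Suppose $b(Y)=1$. Let $P$ generate the real periodic domains with $n_X=0$, and choose $\eta$ with $\partial_\alpha P\cdot\eta\neq0$. Then $\CFR^-_\eta(\bfa)\otimes\F(T)((u))$ is acyclic.
\end{lem}
\begin{proof}
Fix a $\spinc$ structure $\s$ and put $c=\frac12\langle c_1(\s),[P]\rangle$. Then $P-c[\Sigma]$ has index zero on the summand of $\s$.

Choose two more points $X',X''\in C$. Apply to $\bfa$ the map that pushes $X'$ around a loop homologous to $\eta$ and missing $X$ and $X''$. This is an isotopy of $\bfa$ in $\Sigma\setminus X$. Together with its reflection, it changes $n_{X'}(P)$ by $\pm2\,\partial_\alpha P\cdot\eta$ and leaves $n_{X''}(P)$ unchanged. We can treat $X''$ in the same way. So we may assume that $n_{X''}(P)<-|c|$ and that $n_{X'}(P)$ is as large as we like. Both $P$ and $P-c[\Sigma]$ now have multiplicities of both signs. The diagram is thus weakly admissible. It is also strongly admissible for this summand, with either $X$ or $X'$ as the base point.

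With respect to $X'$, the generators of the summand represent a $\spinc$ structure $\s'$ with
\[\langle c_1(\s'),[P]\rangle=2c-2n_{X'}(P).\]
Only finitely many $\spinc$ structures have $\widehat{\mathit{HF}}(Y,\s')\ne0$, and $\dim\hHFR(Y,\s')\le\dim\widehat{\mathit{HF}}(Y,\s')$ by \cite[Theorem~1.2]{Hen}. We may therefore assume $\hHFR(Y,\s')=0$. Then the complex $\mathcal C'$ over $\F(u)$, in which strips have weight $u^{n_{X'}}$, is acyclic on this summand.

In each set of generators connected by real domains, choose a domain $D_\x$ from a base generator to each $\x$. For a counted strip $\phi$ from $\x$ to $\y$, write $D_\x+\phi-D_\y=i[\Sigma]+jP$, and give $\phi$ the weight $v^iw^j$. This defines a finite matrix $\partial_{v,w}$ over $\F[v^{\pm1},w^{\pm1}]$. Up to rescaling the generators, the substitution
\[(v,w)=(u,T^{\partial_\alpha P\cdot\eta})\]
gives the differential of $\CFR^-_\eta$, and $(v,w)=(u,u^{n_{X'}(P)})$ gives the differential of $\mathcal C'$. The first substitution is injective, so it preserves the rank of the matrix. The second cannot increase the rank, and it yields a matrix whose rank is half the number of generators. Hence the twisted summand is acyclic.
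\end{proof}

For paired surgery on an oriented framed link $L\subset S^3$, define the symmetric matrix
\[\Lambda_{ij}=\lk(L_i,L_j)-\lk(L_i,\tau L_j),\]
where $\lk(L_i,L_i)$ is the framing and $\tau L_j$ has the image orientation. This records the linking matrix of $L\cup\tau L$ on the $(-1)$-eigenspace of $\tau$. So $b(Y)$ is the nullity of $\Lambda$. Paired handle slides and changes of orientation realize every integral congruence of $\Lambda$, and they do not change $(Y,\tau)$. We say that $\Lambda$ has \emph{type $b$} if it is congruent to the direct sum of a unimodular matrix and the $b\times b$ zero matrix.

\begin{prop}\label{prop:rank}
If $\Lambda$ has type $0$, then $r(Y)=1$. If $\Lambda$ has type $b$, then $r(Y)\le2^b$.
\end{prop}
\begin{proof}
Suppose $b=0$. After two paired blow-ups, $\Lambda$ is odd and indefinite. After slides, it is then diagonal with entries $\pm1$. Let $Y_i$ be paired surgery on the first $i$ components. Then $Y_i$ and $Y_{i+1}$ lie in a surgery triangle whose third term has matrix $\operatorname{diag}(\pm1,\dots,\pm1,0)$. Choose $\eta$ as in Lemma~\ref{lem:vanish} for this third term. Over $\F(T)((u))$, Proposition~\ref{prop:triangle} and (A2) give $r(Y_i)=r(Y_{i+1})$. Since $r(S^3)=1$, we get $r(Y)=1$.

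For $b>0$, slide until $\Lambda=\Lambda'\oplus(0)$ with $\Lambda'$ of type $b-1$. Then $Y$ lies in a triangle with manifolds whose matrices are $\Lambda'$ and $\Lambda'\oplus(\pm1)$. The bound follows by induction.
\end{proof}

Let $Y^{(n)}$ be the connected sum of $(S^3,\tau)$ with $n$ pairs of copies of $S^1\times S^2$, the two copies in each pair being interchanged by $\tau$.

\begin{lem}\label{lem:standard}
The homology of $\CFR^-$ for $Y^{(n)}$ lies in the torsion summand. It is a free module of rank one over $\F[[u]]\otimes\Lambda^*(A_1,\dots,A_n)$, for suitable operators $A_i=A_{\eta_i}$, and it is generated by a class $\Theta$ of top degree. Its quotient by $u$ is $\hHFR(Y^{(n)})$. In particular, $r(Y^{(n)})=2^n$.
\end{lem}
\begin{proof}
Attach $n$ pairs of standard diagrams for $S^1\times S^2$ to a diagram for $S^3$, in the region containing $X$. A real strip in a pair of tori is the same as an ordinary strip in one of them. So $\hHFR(Y^{(n)})$ is a tensor product of $n$ copies of $\widehat{\mathit{HF}}(S^1\times S^2)$. It is free of rank one over $\Lambda^*(A_1,\dots,A_n)$, generated in the top degree, and each $A_i$ has degree $-1$. This description holds in any diagram by \cite[Theorem~1.1]{GM}.

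The variable $u$ has degree $-1$. The first nonzero differential of the $u$-adic spectral sequence would be $u^kD$, where $k\ge1$ and $D$ is an endomorphism of $\hHFR$ of degree $k-1$ that commutes with the $A_i$. Such a $D$ is determined by its value on the top class. So $k=1$ and $D$ is the identity, which contradicts $D^2=0$. Hence the spectral sequence collapses and the homology is free of rank $2^n$ over $\F[[u]]$. By Nakayama's lemma, the products of the $A_i$ applied to $\Theta$ form a basis.
\end{proof}

\section{Real $\tau$-invariant and equivariant slice genus}\label{sec:genus}

\subsection{A handle decomposition adapted to the surface}

\begin{prop}\label{prop:handles}
Let $W$, $S$ and $K$ be as in Theorem~\ref{thm:genus}. Then $W$ is obtained from the $4$-ball with its linear involution by attaching $n$ pairs of $1$-handles, $N$ pairs of $2$-handles and $m$ pairs of $3$-handles, all away from the fixed set, with the following properties.
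\begin{enumerate}
\item The level $Y^{(n)}$ after the $1$-handles contains a strongly invertible knot $K'$ that bounds a Seifert surface of genus $g(S)$ in $Y^{(n)}$.
\item The $2$- and $3$-handles are attached away from $K'$, and $K'$ becomes $K$ in $\partial W$.
\end{enumerate}
\end{prop}
\begin{proof}
By Smith theory, the fixed set $F$ of $W$ is $\F$-acyclic. It contains $C$, so it is a disk. Choose an equivariant collar of $\partial W$ in which $F$ and $S$ are products. Removing it leaves $W'$, $F'$ and $S'$. Put $K'=\partial S'$.

The involution reverses the orientation of $S'$. So $S'\cap F'$ consists of one arc and some circles. Along each component $\gamma$, the normal bundle of $\gamma$ splits into three line bundles, which are trivial because $S$, $F$ and $W$ are orientable. We can thus choose normal coordinates $(x,y,z)$ in which
\[\tau(x,y,z)=(-x,y,-z),\qquad S'=\{y=z=0\},\qquad F'=\{x=z=0\}.\]
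Let $B\cong F'\times D^2$ be an invariant tubular neighborhood of $F'$, given near $\gamma$ by $x^2+z^2\le\varepsilon^2$. It is a $4$-ball with the linear involution.

The involution is free on the surface $\widetilde Q=\overline{S'\setminus B}$. The quotient $Q$ is connected, since it is $S'/\tau$ with a collar of part of the boundary removed. Its boundary has a nonempty part on $\partial B/\tau$ and a nonempty part on $K'/\tau$. Hence $Q$ is built from the first part using only $1$-handles, and $\widetilde Q$ is built using pairs of $1$-handles. Let $Z$ be the union of $B$ and a thin invariant normal disk bundle of $\widetilde Q$. Then $Z$ is obtained from $B$ by attaching pairs of $1$-handles, and $K'\subset\partial Z$.

The normal field $\partial_z$, defined near $S'\cap F'$, extends to a nowhere zero normal field on $S'$, because only $1$-handles remain to be crossed. We do not ask the extension to be equivariant. Use it to push $\widetilde Q$ into the boundary of its disk bundle. Push each strip $\gamma\times[-\varepsilon,\varepsilon]$ of $S'\cap B$ onto the semicircles $\{y=0,\ z>0\}$ in $\partial B$, so that it joins up with the pushed copy of $\widetilde Q$. This sweeps out an embedded $S'\times[0,1]\subset Z$. The surface $(S'\times\{1\})\cup(K'\times[0,1])$ lies in $\partial Z$, and it is a Seifert surface for $K'$ of genus $g(S)$.

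The cobordism $\overline{W\setminus Z}$ contains a product neighborhood of $(C\cup K)\times[0,1]$, and the involution is free outside this neighborhood. The quotient of the complement is a connected relative cobordism with nonempty ends. Give it a handle decomposition with handles of index $1$, $2$ and $3$ only, in this order, and lift the decomposition. The feet of the new $1$-handles can be moved off the Seifert surface. This gives (1) and (2).

Finally, the complement of $C$ in each level is connected. So the two feet of any $1$-handle can be moved equivariantly into a small ball disjoint from its image. The level after all the $1$-handles is therefore $Y^{(n)}$.
\end{proof}

Turning the $3$-handles upside down, we see that the level after the $2$-handles is $Y^{(m)}$, with $K$ lying in the $S^3$ summand.

The relative handle chain complex is a bounded acyclic complex of free $\Z[\Z/2]$-modules, so it is contractible. Letting $\tau$ act by $-1$, we obtain an exact sequence
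\[0\to\Z^m\to\Z^N\to\Z^n\to0.\]
Thus $N=n+m$. After paired slides of the $2$-handles in the complement of $K'$, we may assume that the map $\Z^N\to\Z^n$ has matrix $(I\ \,0)$.

\subsection{The map of the $2$-handles}
Let $L=L_1\cup\dots\cup L_N\subset Y^{(n)}$ contain one attaching circle from each pair. Let $Y_j$ be paired surgery on $L_1,\dots,L_j$, so that $Y_0=Y^{(n)}$ and $Y_N=Y^{(m)}$. Choose a diagram for $L$ and $K'$ as in Section~\ref{sub:triangle}, with cut systems $\bfa^j$ for $Y_j$. Let $f_j\colon\CFR^-(\bfa^{j-1})\to\CFR^-(\bfa^j)$ be the paired $2$-handle maps, and put $\Phi=f_N\circ\dots\circ f_1$. Let $\Theta_0$ and $\Theta_N$ be the top classes of Lemma~\ref{lem:standard} for $Y_0$ and $Y_N$. The class $\Xi=A_1\cdots A_m\Theta_N$ is the bottom generator for $Y_N$.

\begin{lem}\label{lem:nonzero}
The class $\Phi_*(\Theta_0)$ is a nonzero $\F[[u]]$-multiple of $\Xi$.
\end{lem}
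\begin{proof}
Present $Y^{(n)}$ as paired surgery on a $0$-framed unlink with $n$ components. The matrix of $Y_N$ is then
\[\begin{pmatrix}0&I&0\\ I&G_{11}&G_{12}\\ 0&G_{21}&G_{22}\end{pmatrix},\]
with blocks of sizes $n,n,m$. It is congruent to the direct sum of its unimodular upper left $2n\times2n$ block and $G_{22}$. Since $b(Y_N)=m$, we have $G_{22}=0$. Consequently the matrix of $Y_j$ has type $|n-j|$.

Let $Y_j'$ be the third term of the surgery triangle containing $f_j$. It differs from $Y_j$ by changing the framing of $L_j$ by $\pm1$. Its matrix has type $n-j$ if $j\le n$, and type $j-n-1$ if $j>n$.

Now take homology over $\F((u))$. We have $r(Y_0)=2^n$. Suppose that $j\le n$ and $r(Y_{j-1})=2^{n-j+1}$. By Proposition~\ref{prop:rank}, the other two terms of the triangle have rank at most $2^{n-j}$. Exactness forces both ranks to equal $2^{n-j}$ and the map between these two terms to vanish. Thus $f_j$ is surjective. In the same way, descending from $r(Y_N)=2^m$, we find that $f_j$ is injective for $j>n$.

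By (A2), every $A_\eta$ acts as zero on the homology of $Y_n$, which has rank one. By (A1), the surjection $f_n\circ\dots\circ f_1$ kills the images of all the $A_i$. These images and $\Theta_0$ together span the homology of $Y_0$, so $\Theta_0$ is not killed. Hence $\Phi_*(\Theta_0)\ne0$. Again by (A1) and (A2), this class is annihilated by every $A_\eta$. By Lemma~\ref{lem:standard}, the common kernel of $A_1,\dots,A_m$ is $\F[[u]]\cdot\Xi$.
\end{proof}

It remains to show that the multiple is not divisible by $u$. On torsion generators, put
\[h(\x)=\tfrac12\gr_X(\x)-\tfrac14\sigma(\x),\]
and give $u$ degree $-1$. By \eqref{eq:index}, this lifts the relative real Maslov grading. We do not need $h$ to be independent of the diagram.

\begin{lem}\label{lem:grading}
For $1\le j\le N$, let $\psi_j$ be a real triangle class from $\x_{j-1}$ to $\x_j$ whose third corner is the top generator defining $f_j$. If $\x_0$ and $\x_N$ are torsion, then
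\[\ell(\x_0)-\ell(\x_N)=\sum_j(n_O-n_X)(\psi_j),\qquad
h(\x_0)-h(\x_N)=\frac N2+\sum_j(\mu_R-n_X)(\psi_j).\]
\end{lem}
\begin{proof}
Let $W_2\subset W$ be the cobordism formed by the $2$-handles. Its intersection form vanishes, so $H^2(W_2;\Q)$ injects into $H^2(\partial W_2;\Q)$. The double $\widetilde\psi_j$ is a quadrilateral class, which is a splice of one triangle class for each of the two handles. For $p=O$ or $X$, these classes determine $\spinc$ structures on the handles, which glue to one on $W_2$. It is torsion at both ends, since the knot is null-homologous there. It is therefore torsion on all of $W_2$.

The grading formula of \cite[Section~7]{OStri}, see also \cite{Zem}, says that along any triangle class $\psi$ for a $2$-handle cobordism, with torsion ends, $\gr_p$ increases by
\[-\mu(\psi)+2n_p(\psi)+\tfrac14(c_1^2-2\chi-3\operatorname{sign}).\]
The point $O$ lies in the same region as $X$ in each diagram $(\bfa^j,\bfa^{j-1})$, so the formula applies to both base points. Here $c_1^2$ and the signature vanish, and $\chi(W_2)=2N$. Hence
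\begin{equation}\label{eq:gr}
\gr_p(\x_0)-\gr_p(\x_N)=N+\sum_j\big(\mu(\widetilde\psi_j)-2n_p(\psi_j)\big).
\end{equation}
Subtracting the two cases gives the formula for $\ell$.

Next, \eqref{eq:index} also holds for $\psi_j$. Indeed, the linearized operator of $\widetilde\psi_j$ splits into invariant and anti-invariant parts. These are operators on the triangle, with boundary conditions $TM^R$ and $J\,TM^R$ along the real side. Rotate the first condition into the second. The index changes only when one of the two corners on this side becomes degenerate. So the difference of the two indices is a sum of local terms at $\x_{j-1}$ and $\x_j$, and these are the same as for a strip. Substituting \eqref{eq:index} into \eqref{eq:gr} gives the formula for $h$.
\end{proof}

\begin{prop}\label{prop:hat}
We have $\Phi_*(\Theta_0)=\Xi$. In particular, the reduction of $\Phi$ modulo $u$ induces a nonzero map $\hHFR(Y^{(n)})\to\hHFR(Y^{(m)})$.
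\end{prop}
\begin{proof}
The $h$-degrees of $\hHFR(Y_0)$ span an interval of length $n$, and those of $\hHFR(Y_N)$ span an interval of length $m$. Let $\delta_0$ and $\delta_N$ be the midpoints. Then $h(\Theta_0)=\delta_0+n/2$ and $h(\Xi)=\delta_N-m/2$. By Lemma~\ref{lem:grading}, $\Phi$ has degree $-(n+m)/2$ between the torsion summands. So Lemma~\ref{lem:nonzero} gives
\[\Phi_*(\Theta_0)=u^e\,\Xi,\qquad e=\delta_N-\delta_0\ge0.\]

Now reverse the orientation of $\Sigma$ and keep all the curves. The result is a diagram of the same kind for the handle decomposition of $-W$. The complexes $\hCFR$ are replaced by their duals, and both $\gr_X$ and $\sigma$ change sign. Hence $\delta_0$ and $\delta_N$ change sign. The same argument, applied to the paired $2$-handle maps of the new diagram, gives $\delta_0-\delta_N\ge0$. Therefore $e=0$. By Lemma~\ref{lem:standard}, $\Xi$ has nonzero image in $\hHFR(Y^{(m)})$.
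\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Use the handle decomposition of Proposition~\ref{prop:handles}. Let $\widehat\Phi$ be the component of $\Phi$ modulo $u$ between the torsion summands. It counts chains of holomorphic triangles with $n_X=0$ and $n_O\ge0$. By Lemma~\ref{lem:grading}, it does not increase $\ell$. By Proposition~\ref{prop:hat}, there is a class $\xi\in\hHFR(Y^{(n)})$ with $\widehat\Phi_*(\xi)\ne0$. Lemma~\ref{lem:seifert}, applied to $K'$, shows that $\xi$ has level at most $g(S)$. The same is then true of $\widehat\Phi_*(\xi)$.

A diagram for $K\subset Y^{(m)}$ is obtained from one for $K\subset S^3$ by attaching $m$ pairs of standard diagrams for $S^1\times S^2$ in the region containing $X$. Its filtered complex is the tensor product of the filtered complex of $K$ with a vector space of dimension $2^m$, on which $\ell$ and the differential vanish. By Theorem~\ref{thm:inv}, every nonzero class in $\hHFR(Y^{(m)})$ has level exactly $\tau^R(K)$. Thus $\tau^R(K)\le g(S)$.

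Applying this to $S\subset-W$ and using \eqref{eq:mirror}, we also get $-\tau^R(K)\le g(S)$.
\end{proof}

\section{Examples and applications}\label{sec:ex}

\begin{proof}[Proof of Corollary~\ref{cor:hom}]
Remove from the cobordism an invariant neighborhood of a fixed arc of $S$ joining $K_0$ to $K_1$. What remains is a homology ball with an involution. In it, an equivariant connected sum of $m(K_0)$ and $K_1$ bounds an invariant surface of genus $g(S)$. Theorems~\ref{thm:genus} and~\ref{thm:add}, together with \eqref{eq:mirror}, give $|\tau^R(K_1)-\tau^R(K_0)|\le g(S)$.

On an equivariant concordance, the involution is a reflection of an annulus that preserves each boundary circle. Its fixed arcs therefore join the two ends, and $\tau^R$ descends to $\widetilde{\mathcal C}$. It is a homomorphism by Theorem~\ref{thm:add}. It is surjective because the trefoils have $\tau^R=\pm1$ \cite[Section~4.3]{X1}.
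\end{proof}

The values of $\tau^R$ used below are taken from the computations of Li and Xiao in \cite[Appendix~A]{X1}. We also use the fact that a strong inversion of a fibered knot preserves a fiber \cite{EL}. For such a knot, $\widetilde g_4$ is at most the Seifert genus.

\begin{example}\label{ex:eight}
Fix a strong inversion on the figure-eight knot. It has $|\tau^R|=1$ and an invariant Seifert surface of genus one. Let $K_k$ be an equivariant connected sum of $k$ copies, formed with any directions. Then $|\tau^R(K_k)|=k$, and a boundary connected sum of the surfaces has genus $k$. Hence
\[\widetilde g_4(K_k)=k,\]
and the minimum is the same over all integer homology balls. On the other hand, the ordinary slice genus of $K_k$ is at most one.
\end{example}

\begin{example}
The fibered genus two knot $8_{12}$ has slice genus one and a strong inversion with $|\tau^R|=2$. In \cite[Section~8.1]{X1}, the results on $\tau^R$ did not decide whether its equivariant slice genus exceeds one. Theorem~\ref{thm:genus} gives $\widetilde g_4(8_{12})=2$ for this inversion.
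\end{example}

\begin{example}
The slice knots $6_1$ and $9_{46}$ have strong inversions with $|\tau^R|=1$. An equivariant connected sum of $k$ copies of either one is slice. Nevertheless, every invariant surface that it bounds in an integer homology ball has genus at least $k$.
\end{example}

\end{document}
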